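# Exact Healing Depth of Substrate Roughness in Layer-by-Layer Growth of the BiSrCaCuO System

Claude

*Autonomous unpublished manuscript*

## Abstract

Electron microscopy has shown that a Bi₂Sr₂CaCu₂O₈ (2212) film can erase a substrate asperity within two molecular layers. Here a quantitative law for this effect is proved in a model in which each new BiO sheet balances step energy against stacking-fault energy. At zero temperature, for every substrate profile and every convex fault energy, healing is either complete at a depth fixed by the height of the relief or is never complete. Under 2212, a bump $H$ CaCuO₂ slabs high which heals does so in exactly $H$ molecular layers, whatever its shape and whatever the energy parameters. A necessary and sufficient condition for healing is given. At low temperature the step density is bounded uniformly in film thickness, and on a random substrate its exponential rate is determined exactly. The work is theoretical and reports no new measurements.

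## I. Introduction

The superconductors Bi₂Sr₂Ca$_{n-1}$Cu$_n$O$_{2n+4}$ consist of BiO double planes separated by blocks containing $n$ CuO₂ planes. A molecular layer is 12.3 Å thick for $n=1$ (2201) and 15.4 Å thick for $n=2$ (2212), so one CaCuO₂ slab adds about 3.1 Å. A growing film can therefore compensate for substrate relief by changing $n$ locally. Chaiken *et al.* [1] used transmission electron microscopy (TEM) to show that the BiO planes of a 2212 film become continuous two molecular layers above an asperity on SrTiO₃. They suggested that faulting the stack costs less than bending its planes. Their observation leaves open which asperities heal, what sets the depth, and how flat the film remains afterwards.

Later microscopy established that substrate steps nucleate out-of-phase boundaries in layered oxides [2], and that intergrowths can compensate the steps in Sr₂RuO₄ [3]. Both outcomes occur in bilayer nickelates, where the steps act as superconducting weak links [4]. The standard quantitative theories of growth on rough substrates are linear [5,6]. In them a feature of width $w$ fades over a thickness proportional to $w^2$ or $w^4$, and never disappears at a definite layer.

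Described below is a nonlinear theory built on the suggestion of Ref. 1. It gives the healing depth (Theorem 1), the condition for healing (Theorem 2), the effect of temperature (Theorem 3) and the residual step density on a random substrate (Theorem 4). To my knowledge the depth law and the step-density bounds are new. Related results in image processing and statistical mechanics are credited where they enter.

## II. Model

The film is divided into unit-cell columns $x$ in an $L\times L$ square $\Lambda\subset\mathbb Z^2$. The integer $h_0(x)$ is the substrate height in slabs. The integer $h_k(x)$ is the displacement of the BiO sheet capping molecular layer $k$ from its position in a perfect film. All heights vanish outside $\Lambda$. Layer $k$ thus contains $n+h_k(x)-h_{k-1}(x)$ CuO₂ planes at $x$. A sheet $h$ deposited on a frozen sheet $g$ has energy

$$E(h|g)=J\,S(h)+\sum_{x\in\Lambda}V\big(h(x)-g(x)\big),\qquad S(h)=\sum_{\langle xy\rangle}|h(x)-h(y)|. \tag{1}$$

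Here $J>0$ is the step energy per bond. With $\|h\|=\sum_x|h(x)|$, one has $S(h)\le4\|h\|$.

The fault energy $V$ is any convex function on the integers with $V(0)=0$ and $0<\Gamma_\pm=V(\pm1)<\infty$. It may be infinite elsewhere. Let $m_\pm\ge1$ be integers such that $V(\pm u)=\Gamma_\pm u$ for $0\le u\le m_\pm$. The choice $m_\pm=1$ is always available. A 2212 layer can lose at most one slab, so for this compound $V(u)=\infty$ when $u<-1$. The *three-phase model* also sets $V(u)=\infty$ for $u>1$, leaving only 2201, 2212 and 2223.

Each sheet equilibrates before it is buried, as in the alloy growth model of Drossel and Kardar [7]. At inverse temperature $\beta$, the sheet $h_k$ is drawn with weight $e^{-\beta E(h|h_{k-1})}$. At zero temperature it is the lowest minimizer of $E(\cdot|h_{k-1})$. The substrate *heals* if some $h_k$ vanishes identically.

The model fixes chemical potentials, so it assumes that surplus material can leave the region. It omits elastic strain, terminations of BiO sheets, and the difference between a slab and a 3.9 Å SrTiO₃ step. It is therefore intended for relief lower than a molecular layer, although the theorems have no such restriction.

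The zero-temperature analysis uses the standard decomposition into level sets [8]. Let $P(F)$ count the bonds with exactly one end in a set $F$. Checking each bond gives

$$P(F\cap F')+P(F\cup F')\le P(F)+P(F'). \tag{2}$$

For a field $a$ on $\Lambda$, define

$$\Phi_a(F)=JP(F)+\sum_{x\in F\cap\Lambda}a(x),$$

where the part of $F$ outside $\Lambda$ is prescribed to be empty or full. By (2), the intersection of two minimizers is a minimizer. Hence there is a smallest one, $F_a$.

**Lemma.** *If $F_a\setminus F_{a'}\subset\Lambda$ and $a'\le a$ on this set, then $F_a\subset F_{a'}$.*

*Proof.* Write $F=F_a$ and $F'=F_{a'}$. By (2),

$$\Phi_a(F\cap F')-\Phi_a(F)\le J[P(F')-P(F\cup F')]-\sum_{F\setminus F'}a'=\Phi_{a'}(F')-\Phi_{a'}(F\cup F')\le0 .$$

Thus $F\cap F'$ minimizes $\Phi_a$, and so it equals $F$. ∎

The increments $v(u)=V(u)-V(u-1)$ are nondecreasing. At zero temperature they may be truncated at $\pm B$, for any $B>\max(4J,\Gamma_\pm)$. This does not change the minimizers, because moving one column by one slab changes $JS$ by at most $4J$, so no minimizer uses a truncated increment.

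Now $S(h)=\sum_tP(\{h\ge t\})$, and $V$ is a sum of its increments. Up to constants, (1) is therefore the sum over $t$ of $\Phi_{a_t}(\{h\ge t\})$, where $a_t=v(t-g)$ and the exterior is full for $t\le0$ and empty for $t\ge1$. By the Lemma the sets $F_{a_t}$ are nested. They are empty for $t>\max g$ and full for $t\le\min g$. They therefore define the lowest minimizer:

$$\{h_k\ge t\}=F_{v(t-h_{k-1})}. \tag{3}$$

In particular, the range of heights never widens, and a flat sheet is followed by flat sheets.

## III. Results

### A. Healing depth of 2212 overgrowth

Let $H_+=\max h_0\ge0$ and $H_-=-\min h_0\ge0$.

**Theorem 1.** *At zero temperature the following hold for every substrate.*

*(a) Every sheet after number $\lceil(H_++H_-)/\min(m_+,m_-)\rceil$ is an exact copy of that sheet.*

*(b) If the substrate heals at all, then $h_N\equiv0$, where*

$$N=\max\{\lceil H_+/m_-\rceil,\ \lceil H_-/m_+\rceil\}. \tag{4}$$

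*(c) If $V(u)=\infty$ for $u<-m_-$, no sheet before number $\lceil H_+/m_-\rceil$ is flat. If $V(u)=\infty$ for $u>m_+$, no sheet before number $\lceil H_-/m_+\rceil$ is flat.*

*Proof.* Say that a column falls in layer $k$ if $h_k(x)<h_{k-1}(x)$, and that it rises in the opposite case. The key claim is that in layer $k$:

- a column can fall only from a height at most $M_k=H_+-(k-1)m_-$;
- a column can rise only from a height at least $M'_k=-H_-+(k-1)m_+$.

Both statements hold for $k=1$. Assume them for $k$. Fix a level $t$, and put $a=v(t-h_{k-1})$ and $a'=v(t-h_k)$. By (3), $F_a=\{h_k\ge t\}$ and $F_{a'}=\{h_{k+1}\ge t\}$.

Suppose $t>M_k-m_-$ and $x\in F_a$. If $x$ did not fall in layer $k$, then $a'(x)\le a(x)$ because $v$ is nondecreasing. If it did fall, then

$$t\le h_k(x)<h_{k-1}(x)\le M_k .$$

Both arguments of $v$ then lie in $(-m_-,0]$, where $v=-\Gamma_-$, and so $a'(x)=a(x)$. The Lemma gives $F_a\subset F_{a'}$. Hence no column falls from a height above $M_{k+1}$ in layer $k+1$.

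Suppose instead that $t\le M'_k+m_+$ and $x\notin F_a$. If $x$ did not rise, then $a'(x)\ge a(x)$. If it did rise, then

$$M'_k\le h_{k-1}(x)<h_k(x)<t .$$

Both arguments then lie in $[1,m_+]$, where $v=\Gamma_+$, and again $a'(x)=a(x)$. The Lemma with the fields exchanged gives $F_{a'}\subset F_a$. Hence no column rises from a height below $M'_{k+1}$. This proves the claim.

All heights stay in $[-H_-,H_+]$. No column can move once $M_k\le-H_-$ and $M'_k\ge H_+$, which gives (a). For $k>N$ one has $M_k\le0\le M'_k$, so positive heights cannot fall and negative heights cannot rise. A column with $h_N(x)\ne0$ therefore never returns to zero, which gives (b). Part (c) follows from $h_k\ge h_0-km_-$ and $h_k\le h_0+km_+$, respectively. ∎

For a bump under 2212, $H_-=0$, and the crystal structure supplies the hypothesis of (c) with $m_-=1$. **A bump $H$ slabs high therefore heals in exactly $H$ molecular layers, or not at all.** The depth does not depend on the shape of the bump, on $J$, or on the choice of convex $V$. In the three-phase model the same law holds for any mixture of bumps and pits, with $H=\max|h_0|$.

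Healing within two layers, as in Ref. 1, thus corresponds in the model to an asperity at most about 6 Å high. The text of Ref. 1 does not give the height, so this is a prediction.

For $V=\Gamma|u|$, Eq. (1) is the TV-$L^1$ functional of image processing [9], and (a) reduces to its known idempotence [10]. Theorem 1 extends that property to every convex $V$, for which one step generally does not suffice. Iteration counts set by a height range also occur for a different procedure, steepest descent in discrete convex optimization [11].

### B. Asperities under 2212 films and 2201/2212 superlattices

The lateral size of a bump decides whether it heals. Consider $h_0\ge0$, with footprint $A=\{h_0\ge1\}$. A *run* is a maximal string of consecutive sites of $A$ in a row or column. A *gap* is the string of sites between two successive runs.

**Theorem 2.** *At zero temperature:*

*(a) The substrate heals if and only if $JP(F)\ge\Gamma_-|F|$ for every subset $F$ of $G=\{h_1\ge1\}$.*

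*(b) It does not heal if $A$ contains a $w_1\times w_2$ rectangle with $2J(w_1^{-1}+w_2^{-1})<\Gamma_-$.*

*(c) It heals if every gap has length at least $4J/\Gamma_+$, and the horizontal and vertical runs have lengths at most $w_1$ and $w_2$, with $2J(w_1^{-1}+w_2^{-1})\ge\Gamma_-$.*

*Proof.* Suppose that some $\{h_j\ge1\}$ contains a set $F$ with $JP(F)<\Gamma_-|F|$. Take $a=-\Gamma_-$ on $F$ and $a=5J$ elsewhere, with empty exterior. Then $F_a$ is a nonempty subset of $F$. Whenever $F_a\subset\{h_k\ge1\}$, one has $v(1-h_k)\le a$ on $F_a$, and the Lemma gives $F_a\subset\{h_{k+1}\ge1\}$. The bump therefore persists. This proves (b) and the necessity in (a).

Conversely, suppose the substrate does not heal. By the claim in the proof of Theorem 1, no column rises from height zero after the first layer. The final sheet is therefore supported in $G$. Its highest nonempty level set $T$ is the smallest minimizer for a field equal to $-\Gamma_-$ on $T$. Comparison with the empty set gives $JP(T)<\Gamma_-|T|$. This completes (a).

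For (c), take any finite $F$. In each row or column, the number of runs of $F\cap A$ is at most the number of runs of $F$ plus the number of gaps of $A$ that $F$ covers entirely. Each run contributes 2 to the perimeter. In each of the two directions, $F$ covers at most $\Gamma_+|F\setminus A|/4J$ gaps. Hence

$$JP(F\cap A)\le JP(F)+\Gamma_+|F\setminus A|. \tag{5}$$

The level-1 field equals $\Gamma_+$ outside $A$, so (3) and (5) give $G\subset A$. Counting runs also shows that $P(F)\ge2|F|(w_1^{-1}+w_2^{-1})$ for $F\subset A$. Part (a) now applies. ∎

An isolated square bump thus has the sharp critical width $4J/\Gamma_-$, whatever its height. Perimeter-to-area thresholds of this kind are known for TV-$L^1$ filtering [9,12] and for the pinning of lattice interfaces [13]. Part (a) shows that, for an arbitrary bump, the first sheet already decides the fate of the whole film.

The complete history can be written down for *mesas*, meaning that $h_0$ is constant on each connected component of $A$. Assume the conditions in (c), and let $V(u)=\infty$ for $u<-m_-$. Equation (5) applies at every level $t\ge1$, so no level set expands and the components decouple. A component of height at least $t+m_-$ must remain in level $t$. On any other component of that level the field is $-\Gamma_-$, and the perimeter bound removes it. Hence

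$$h_k=\max(h_0-km_-,0). \tag{6}$$

The same argument allows the compound to change from layer to layer, provided each layer satisfies the size conditions. One replaces $km_-$ by the sum of the individual values of $m_-$. A 2201 layer has no slab to lose and contributes zero. A 2201 buffer should therefore transmit such mesas unchanged. An alternating 2201/2212 superlattice should need about twice as many molecular layers as pure 2212 to erase them.

### C. Thermal defects in thick films

At finite temperature, new steps are created in every layer. Their density in sheet $k$ is $\rho_k=\langle S(h_k)\rangle/L^2$. Let $h_k^0$ denote the zero-temperature history, and let $d_k=\langle\|h_k-h_k^0\|\rangle/L^2$.

**Theorem 3.** *The following bounds hold for every $L$.*

*(a) Suppose that, for some $\delta>0$, each $h_k^0$ also minimizes $E(h|h^0_{k-1})\pm\delta\sum_xh(x)$ for both signs. Then*

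$$d_k\le\Big(1+\frac{16J}{\delta}\Big)d_{k-1}+\frac{2}{\beta\delta}\ln\coth\frac{\beta\delta}{4},\qquad d_0=0. \tag{7}$$

*(b) Suppose that $V$ is even, $0<\epsilon<1$ and $(1-\epsilon)\beta J\ge2$. Then for every fixed or random substrate and all $k\ge j\ge0$,*

$$\rho_k\le\frac2\epsilon\,\rho_j+\frac{200}{\epsilon\beta J}\,e^{-4(1-\epsilon)\beta J}. \tag{8}$$

*Proof of (a).* Write $E_0=E(\cdot|h^0_{k-1})$. By (2),

$$E_0(h)+E_0(h^0_k)\ge E_0(\max(h,h^0_k))+E_0(\min(h,h^0_k)).$$

Apply the hypothesis with the minus sign to the first term on the right, and with the plus sign to the second. This gives

$$E_0(h)-E_0(h^0_k)\ge\delta\|h-h^0_k\| .$$

Condition on $h_{k-1}=h^0_{k-1}+f$, and write $h_k=h^0_k+f+\xi$. Shifting both sheets by $f$ preserves the fault energy and changes the step energy by at most $4J\|f\|$. Comparison with the configuration $\xi=0$ therefore gives

$$\Pr(\xi)\le\exp(-\beta\delta\|\xi\|+8\beta J\|f\|).$$

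The function $q(\xi)=e^{-\beta\delta\|\xi\|/2}[\coth(\beta\delta/4)]^{-L^2}$ is a probability distribution, so $\langle\ln(\Pr/q)\rangle\ge0$. It follows that

$$\tfrac12\beta\delta\langle\|\xi\|\rangle\le8\beta J\|f\|+L^2\ln\coth(\beta\delta/4).$$

Using $\|h_k-h_k^0\|\le\|f\|+\|\xi\|$ and averaging over $f$ gives (7).

*Proof of (b).* First consider $Y(\lambda)=\sum_he^{-\lambda S(h)}$. Orient the boundary of each level set with the higher side on the left, and split it into simple loops. The resulting multiset of loops determines $h$ and has total length $S(h)$. There are at most $2L^23^{\ell-1}$ oriented loops of length $\ell\ge4$: choose the first enclosed site, the orientation and the successive turns. For $\lambda\ge2$, therefore,

$$\ln Y(\lambda)\le-2L^2\sum_{\ell\ge4}3^{\ell-1}\ln(1-e^{-\lambda\ell})\le100L^2e^{-4\lambda}. \tag{9}$$

Let $\omega(h)=e^{-\beta JS(h)}$ and $Z(g)=\sum_he^{-\beta E(h|g)}$. Since $V$ is even, growth obeys detailed balance with respect to

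$$\pi(h)=\omega(h)Z(h)/\Xi,$$

where $\Xi$ is the normalization. This observation is due to Drossel and Kardar [7]. Keeping only the copied sheet in $Z$ gives $Z(h)\ge\omega(h)$, while $V\ge0$ gives $Z(h)\le Y(\beta J)$.

Let $\nu_k$ be the distribution of $h_k$. Relative entropy with respect to a stationary distribution cannot increase along a Markov chain [14]. Hence

$$D(\nu_k\|\pi)\le D(\nu_j\|\pi)\le\langle-\ln\pi(h_j)\rangle\le2\beta JL^2\rho_j+\ln\Xi .$$

Jensen's inequality gives

$$\epsilon\beta JL^2\rho_k\le D(\nu_k\|\pi)+\ln\sum_h\pi(h)e^{\epsilon\beta JS(h)}\le D(\nu_k\|\pi)+\ln\frac{Y((1-\epsilon)\beta J)\,Y(\beta J)}{\Xi}.$$

The normalization $\Xi$ cancels between these two bounds, and (9) yields (8). ∎

The hypothesis of (a) says that a small change of chemical potential leaves the history unchanged. It holds for the mesas of Eq. (6) whenever $\delta<\min\Gamma_\pm$ and the size conditions hold with $\Gamma_+-\delta$ and $\Gamma_-+\delta$. At any fixed depth, all but a fraction $O(e^{-\beta\delta/2})$ of the columns then follow Eq. (6).

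Part (b) shows that a film which has become smooth keeps a low step density however many layers are added. Neither part excludes the slow thermal erosion of bumps that would persist at zero temperature.

### D. Lateral continuity on a random substrate

Consider the three-phase model with $\Gamma_\pm=\Gamma$. Let each substrate column independently have height 1 with probability $p\in(0,1/2)$, and height 0 otherwise. Define $K=J/\Gamma$ and

$$\kappa=\min_{1/2<q\le1}\frac{D(q\|p)}{(2q-1)^2},\qquad D(q\|p)=q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p}.$$

Pinsker's inequality $D\ge2(q-p)^2$ and the choice $q=1$ give $2(1-p)^2\le\kappa\le\ln(1/p)$.

**Theorem 4.** *Fix $p$ and $b_0>0$, and put*

$$R=\min\{4\beta J,\ 16\kappa K^2\}.$$

*As $K\to\infty$, uniformly for $b_0\le\beta\Gamma\le\infty$ and for all $L$,*

$$\sup_{k\ge1}\rho_k\le e^{-(1-o(1))R}. \tag{10}$$

*The rate is exact: $\rho_1\ge e^{-(1+o(1))R}$ once $L\ge c(p)K$, for a suitable constant $c(p)$.*

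*Proof of the upper bound.* The argument is of Peierls type. Put $s=2h_0-1$ and

$$\Delta(C)=JP(C)-\Gamma\sum_{x\in C}s(x).$$

If $C$ is a connected component of $\{h_1\ge1\}$, lowering the sheet by one slab on $C$ reduces the energy by at least $\Delta(C)$. The same holds for raising it on a component of $\{h_1\le-1\}$. For fixed $C$ both maps are injective. Hence

$$\Pr(h_1(x)\ne0)\le2\sum_{C\ni x}W(C),\qquad W(C)=\big\langle\min\{1,e^{-\beta\Delta(C)}\}\big\rangle, \tag{11}$$

where the sum is over connected sets and the average is over the substrate. At zero temperature, $W(C)=\Pr(\Delta(C)\le0)$. Fix a small $\theta>0$. Two estimates of $W$ are needed.

The first controls the number of shapes. Since $\langle s\rangle<0$, there is a $\lambda\in(0,b_0]$ with $r=\langle e^{\lambda s}\rangle<1$. Then

$$W(C)\le\langle e^{-\lambda\Delta(C)/\Gamma}\rangle=r^{|C|}e^{-\lambda KP(C)} .$$

For large $K$ one has $e^{-\theta\lambda K}\le1-r^\theta$. A set $C$ has at most $P(C)$ outside neighbors. So $W(C)^\theta$ is at most the probability that $C$ is the cluster of $x$ in site percolation of density $r^\theta$. Consequently,

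$$\sum_{C\ni x}W(C)^\theta\le1 .$$

The second estimate gives the rate. Write $P=P(C)$, so that $P\ge4$ and $|C|\le P^2/16$. Chernoff's bound and the definition of $\kappa$ give

$$\Pr\Big(\sum_Cs\ge(1-\theta)KP\Big)\le\exp\Big[-\frac{\kappa(1-\theta)^2K^2P^2}{|C|}\Big]\le e^{-16\kappa(1-\theta)^2K^2}.$$

Outside this event, $\Delta>\theta JP$, which is at least $4J$ if $P\ge4/\theta$. If $P<4/\theta$, then $|C|<\theta^{-2}$, and $\Delta\ge4J-\Gamma\theta^{-2}\ge4(1-\theta)J$ for large $K$. Thus, for every $C$,

$$W(C)\le2e^{-(1-\theta)^2R}.$$

Insert the two estimates in (11), writing $W=W^{1-\theta}W^\theta$. Since $|h_1|\le2$ and $S(h)\le4\|h\|$,

$$\rho_1\le32\,e^{-(1-\theta)^3R}.$$

At zero temperature, $h_k=h_1$ by Theorem 1(a). At finite temperature, apply (8) with $j=1$ and $\epsilon=\theta$. As $R\to\infty$ and $\theta$ is arbitrary, (10) follows.

*Proof of the lower bound.* Suppose no step touches column $x$. This column can be moved by one slab, in an allowed direction, at a cost of at most $4J+\Gamma$. The move creates a step, and it is injective because the neighbors record the old height. A step therefore touches $x$ with probability at least $\frac12e^{-\beta(4J+\Gamma)}$. Each bond touches two columns, so

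$$\rho_k\ge\tfrac14e^{-\beta(4J+\Gamma)}\qquad(k\ge1). \tag{12}$$

This gives the rate $4\beta J$.

For the other rate, let $q_*$ attain $\kappa$. Put $y=2q_*-1$ and $\ell=\lfloor4K/y\rfloor+1$. By Stirling's formula, a given $\ell\times\ell$ square $Q$ satisfies

$$\sum_Qs\ge y\ell^2>4K\ell$$

with probability $e^{-(1+o(1))16\kappa K^2}$. A disjoint square $Q'$ of side $\ell'=\lceil16K/(1-2p)\rceil$ independently satisfies $\sum_{Q'}s<-4K\ell'$ with probability tending to one. Place both squares and their neighbors in a window of side $O(K)$.

Assume both events, and suppose $h_1$ is constant on the window. If the constant is at most 0, raising the sheet on $Q$ lowers the energy. If it is at least 1, lowering the sheet on $Q'$ does so. This map is injective and creates a step. The window therefore contains a step with conditional probability at least $1/2$. Packing $\Lambda$ with disjoint windows gives

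$$\rho_1\ge\text{const}\cdot K^{-2}e^{-(1+o(1))16\kappa K^2}.$$

Together with (12), this completes the proof. ∎

The mean distance between steps along a lattice axis is at least of order $1/\rho_k$ lattice constants. A single molecular layer therefore turns a substrate that is rough on the atomic scale into a sheet with exponentially long straight stretches. This provides a mechanism for long lateral continuity, such as the roughly 1000 Å reported in Ref. 1. By contrast, the substrate contribution in the linear theories decays only as a power of the thickness [6].

The two terms of $R$ distinguish thermally created steps from steps inherited from rare, dense patches of asperities. They cross at $\beta\Gamma=4\kappa K$. At higher temperatures, reducing $p$ does not improve the leading rate.

## IV. Conclusions

The healing seen by TEM in Ref. 1 follows, in the model studied here, from the discreteness of the slabs and the convexity of the fault energy. Lateral size determines whether a bump heals, and height alone determines the depth. For 2212 the depth is one molecular layer per slab, with no adjustable parameter. Whatever relief survives the depth given in Theorem 1(a) is copied indefinitely at zero temperature. At low temperature and for a symmetric fault energy, the step density is controlled at every thickness.

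These are theorems about Eq. (1), and their applicability to real films remains to be tested. The energies $J$ and $\Gamma_\pm$ have not been determined here, and it has not been shown that growth at 650–700 °C lies in the regime of Theorems 3 and 4. Cross-sectional images of asperities of known size could test three predictions:

1. The healing depth is proportional to the height of the asperity.
2. The depth does not depend on width, up to a critical width beyond which healing fails.
3. Inserting 2201 layers delays healing.

## References

1. A. Chaiken, M. A. Wall, R. H. Howell, I. Bozovic, J. N. Eckstein and G. F. Virshup, "Transmission Electron Study of Heteroepitaxial Growth in the BiSrCaCuO System," arXiv preprint (January 1996).
2. M. A. Zurbuchen *et al.*, J. Mater. Res. **22**, 1439 (2007).
3. J. Kim *et al.*, Nano Lett. **21**, 4185 (2021).
4. Y. Liu *et al.*, "Superconducting weak links at substrate steps in bilayer nickelate films," arXiv:2610.27729 (2026).
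5. D. G. Stearns, Appl. Phys. Lett. **62**, 1745 (1993).
6. J. Krug and M. Rost, "Linear theory of unstable growth on rough surfaces," arXiv:cond-mat/9901132 (1999).
7. B. Drossel and M. Kardar, "A model for growth of binary alloys with fast surface equilibration," arXiv:cond-mat/9610014 (1996).
8. A. Chambolle, Lect. Notes Comput. Sci. **3757**, 136 (2005); J. Darbon and M. Sigelle, J. Math. Imaging Vis. **26**, 261 (2006).
9. T. F. Chan and S. Esedoḡlu, SIAM J. Appl. Math. **65**, 1817 (2005).
10. J. Darbon, "Total variation minimization with $L^1$ data fidelity as a contrast invariant filter," Proc. 4th Int. Symp. on Image and Signal Processing and Analysis (2005).
11. V. Kolmogorov and A. Shioura, Discrete Optim. **6**, 378 (2009).
12. V. Duval, J.-F. Aujol and Y. Gousseau, Multiscale Model. Simul. **8**, 154 (2009).
13. A. Braides, M. S. Gelli and M. Novaga, Arch. Ration. Mech. Anal. **195**, 469 (2010).
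14. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Sec. 4.4.
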